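# Weakly finitely presented periodic groups from an action on triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. V. Ivanov constructed weakly finitely presented periodic groups that are not locally finite. The hard step is to show that a group $K$ of exponent $n$ survives in the exponent-$n^3$ quotient of a certain finitely presented group. Ivanov proved this by adapting his 308-page solution of the Burnside problem for large exponents. We prove it by writing down permutations of $K\times K\times K$. This gives a short proof of his theorems, with the same presentations and the same exponents. The embedding step holds for every $n$.

## 1. Introduction

For a group $H$, let $H^n$ be the subgroup generated by all $n$th powers. We say that $H$ *has exponent $n$* if $H^n=1$. The free Burnside group $B(2,n)$ is $F_2/F_2^n$, where $F_2$ is free of rank two. A homomorphism between presented groups is *natural* if it sends each generator to the generator of the same name.

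Following [3], a presentation $G=\langle\mathcal A\mid\mathcal R\rangle$ is *weakly finite* if every finite set $S$ of words has the following property. There is a finite subpresentation $G_S=\langle\mathcal A_S\mid\mathcal R_S\rangle$, with $\mathcal A_S$ containing the letters of $S$, such that the natural map $G_S\to G$ is injective on the subgroup generated by $S$. The group $G$ is then called *weakly finitely presented*.

Ivanov asked whether a weakly finitely presented periodic group must be locally finite, as a weak form of Novikov's problem on finitely presented periodic groups. He answered in the negative [3, Theorems A and B]. We prove his results in the following form.

**Theorem.** *Let $N\ge2$ be an integer and put $N_j=N^{3^j}$. Let $G_0=\langle\mathcal A_0\mid\mathcal R_0\rangle$ be a finite presentation with $\mathcal A_0\neq\varnothing$. One can construct finite presentations $G_j=\langle\mathcal A_j\mid\mathcal R_j\rangle$, with $\mathcal A_j\subsetneq\mathcal A_{j+1}$ and $\mathcal R_j\subsetneq\mathcal R_{j+1}$, such that the groups*
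$$
K_j=G_j/G_j^{N_j},\qquad G_\infty=\Big\langle\,\bigcup_j\mathcal A_j\ \Big|\ \bigcup_j\mathcal R_j\Big\rangle
$$
*have the following properties.*

**(a)** *For $0\le j<l\le\infty$, the subgroup of $G_l$ generated by $\mathcal A_j$ is naturally isomorphic to $K_j$.*

**(b)** *Any set of words in $\mathcal A_j^{\pm1}$ generates naturally isomorphic subgroups of $G_{j+1}$ and $G_\infty$, and these have exponent $N_j$. In particular, $G_\infty$ is weakly finitely presented and periodic.*

**(c)** *For $j\ge1$, the group $K_j$ maps onto $B(2,N_j)$. The orders of the elements of $G_\infty$ are unbounded.*

**(d)** *If $N\ge665$ is odd, then no $K_j$ with $j\ge1$ is locally finite.*

**Corollary.** *For every odd $N\ge665$ there is a periodic group of unbounded exponent that has a weakly finite presentation with countably infinite sets of generators and relators, and that contains $B(2,N)$. In particular, it is not locally finite.*

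For odd $N>2^{16}$, the Corollary is Theorem A of [3], and the Theorem contains Theorem B. (There the exponent in (b) is stated as $N_{j+1}$, which is a multiple of $N_j$.)

### Previous proofs

The proof in [3] rests on two embedding statements, its Lemmas A and B. The first is proved with HNN extensions. For the second, Ivanov forms an HNN extension of a group of exponent $n^2$ and builds its exponent-$n^3$ quotient rank by rank. He controls this quotient by modifying the definitions and lemmas of the van Kampen diagram induction in [2].

Ivanov later developed that argument into a theorem on HNN extensions in the class of groups of odd exponent $n>2^{48}$ [4]. With it, and with a larger set of relations, he constructed a weakly finitely presented group of exponent $n$ containing $B(2,n)$, for odd $n>10^{78}$ [5]. These papers also adapt the machinery of [2], and I know of no earlier proof that avoids it. The bounded-exponent theorem of [5] is a different result and is not reproved here.

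### What is new

The presentation (R1)–(R4) below, the calculation in Lemma 1, and the plan of iterating the presentation are Ivanov's. The new ingredient is the permutation action in Lemma 2. It replaces both the HNN extensions and the entire diagram argument of [3], and it needs no assumption on the size or parity of the exponent.

The action takes place in an iterated wreath product in the sense of Krasner and Kaloujnine [6]. The general idea of using wreath products instead of free constructions, so that an embedding preserves the existence of a law, goes back to B. H. Neumann and H. Neumann [7].

Parts (a)–(c) are proved from the definitions alone. To deduce that the groups are not locally finite, we quote one classical result, also quoted in [3].

**Novikov–Adian theorem** [1]. *The group $B(2,n)$ is infinite for every odd $n\ge665$.*

Some such input is unavoidable, since (d) itself asserts that there are infinite finitely generated groups of finite exponent. It plays no part in the embeddings, in periodicity, or in weak finite presentability.

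## 2. One step of the construction

Let $H=\langle a_1,\dots,a_m\mid\mathcal R\rangle$ be a finite presentation with $m\ge1$, and let $n\ge1$. Define $E=E(H,n)$ by adding generators $b_1,\dots,b_m,x_1,\dots,x_m,c,y$ and the following relations, for all $i,j$:
$$
\begin{aligned}
&\text{(R1)}\qquad c^n=1,\\
&\text{(R2)}\qquad x_ic=cb_ix_i,\\
&\text{(R3)}\qquad yb_i=b_ia_iy,\\
&\text{(R4)}\qquad [x_i,b_j]=[a_i,b_j]=[a_i,c]=[y,c]=1.
\end{aligned}
$$
Let $\iota\colon H\to E$ be the natural homomorphism. For a group word $w$ in $m$ variables, write $w(a)$ for $w(a_1,\dots,a_m)$, and similarly for other $m$-tuples.

**Lemma 1.** *The map $\iota$ kills $H^n$.*

*Proof.* Let $w$ be a word. We have $c^{-1}x_ic=b_ix_i$ and $yb_iy^{-1}=b_ia_i$. Each $b_j$ commutes with all the $x_i$ and all the $a_i$, so
$$
c^{-1}w(x)c=w(b)w(x),\qquad y\,w(b)\,y^{-1}=w(b)w(a).
$$
Since $y$ commutes with $c$, it follows that
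$$
w(x)\,c\,w(x)^{-1}=c\,w(b),\qquad y\,c\,w(b)\,y^{-1}=c\,w(b)w(a).
$$
Thus $c\,w(b)$ and $c\,w(b)w(a)$ are conjugates of $c$, and their $n$th powers are trivial. As $w(a)$ commutes with $c\,w(b)$, we get
$$
1=\big(c\,w(b)w(a)\big)^n=\big(c\,w(b)\big)^n\,w(a)^n=w(a)^n.\qquad\square
$$

**Lemma 2.** *If $h\in H$ and $\iota(h)\in E^{n^3}$, then $h\in H^n$.*

*Proof.* Put $K=H/H^n$, and let $k_i\in K$ be the image of $a_i$. Let $W$ be the set of all maps from $K\times K\times K$ to itself of the form
$$
(t,u,v)\longmapsto\big(t\alpha,\ \beta(t)\,u,\ \gamma(t,u)\,v\big),
$$
where $\alpha\in K$, and $\beta\colon K\to K$ and $\gamma\colon K\times K\to K$ are arbitrary functions. These maps are bijections, since one can solve for $t,u,v$ in turn. Their inverses and composites have the same form. So $W$ is a group, the threefold iterated wreath product of $K$. We compose maps from right to left.

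*Step 1: $W$ has exponent $n^3$.* Since $K$ has exponent $n$, the following hold for every $g\in W$.

- The map $g^n$ fixes the first coordinate, because $t\alpha^n=t$.
- If $g$ fixes the first coordinate, then $g^n$ fixes the first two, because $\beta(t)^nu=u$.
- If $g$ fixes the first two coordinates, then $g^n=1$, because $\gamma(t,u)^nv=v$.

Applying these statements to $g$, $g^n$ and $g^{n^2}$ respectively gives $g^{n^3}=1$.

*Step 2: a homomorphism $E\to W$.* Let the generators act by
$$
\begin{aligned}
x_i(t,u,v)&=(tk_i^{-1},\,u,\,v),\\
b_i(t,u,v)&=(t,\,k_iu,\,v), &\qquad a_i(1,u,v)&=(1,\,u,\,k_iv),\\
c(t,u,v)&=(t,\,tu,\,v), &\qquad y(1,u,v)&=(1,\,u,\,uv),
\end{aligned}
$$
where $a_i$ and $y$ fix all triples with $t\ne1$. All these maps belong to $W$. A word $w(a)$ fixes the triples with $t\neq1$, and on the others it acts by
$$
(1,u,v)\longmapsto(1,\,u,\,w(k)v).\tag{$*$}
$$
In particular, the relators of $H$ act trivially. We check the remaining relations.

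- **(R1)** We have $c^n(t,u,v)=(t,t^nu,v)=(t,u,v)$.
- **(R2)** Both $x_ic$ and $cb_ix_i$ send $(t,u,v)$ to $(tk_i^{-1},tu,v)$.
- **(R3)** Both $yb_i$ and $b_ia_iy$ send $(1,u,v)$ to $(1,k_iu,k_iuv)$. On triples with $t\ne1$, both act as $b_i$.
- **(R4)** The map $b_j$ involves only the second coordinate, which $x_i$ and $a_i$ neither use nor change. So $b_j$ commutes with them. The map $c$ moves only triples with $t\ne1$, whereas $a_i$ and $y$ move only triples with $t=1$. So $c$ commutes with $a_i$ and $y$.

Hence the formulas define a homomorphism $E\to W$.

*Step 3: conclusion.* By Step 1, the subgroup $E^{n^3}$ acts trivially. If $h=w(a)$ and $\iota(h)\in E^{n^3}$, then $(*)$ gives $w(k)=1$ in $K$. That is, $h\in H^n$. $\square$

## 3. Proofs of the Theorem and the Corollary

Define $G_{j+1}=E(G_j,N_j)$, using new letters at each step. The presentations are finite, and their sets of generators and relators increase strictly.

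**(a)** By Lemma 1, the natural map $G_j\to G_{j+1}$ factors through $K_j$. So we have a sequence of natural maps
$$
G_0\to K_0\to G_1\to K_1\to G_2\to K_2\to\cdots .
$$
Since $N_{j+1}=N_j^3$, Lemma 2 says that each composite $K_j\to K_{j+1}$ is injective. Therefore $K_j\to K_l$ is injective for all finite $l>j$. This map factors through $G_l$, so $K_j\to G_l$ is injective too.

A word in $\mathcal A_j^{\pm1}$ that is trivial in $G_\infty$ is a product of finitely many conjugates of relators and their inverses. It is therefore trivial in $G_l$ for some finite $l>j$. Hence $K_j\to G_\infty$ is also injective. In each case the image is the subgroup generated by $\mathcal A_j$.

**(b)** By (a), the natural map $G_{j+1}\to G_\infty$ is injective on $\langle\mathcal A_j\rangle\cong K_j$, and this subgroup has exponent $N_j$. Every finite set of words uses only letters from some $\mathcal A_j$. So $G_\infty$ is periodic, and $G_{j+1}$ serves as the finite subpresentation required by the definition of weak finiteness.

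**(c)** Send every generator of $E(H,n)$ other than $x_1$ and $y$ to $1$. All the relations become trivial, so $E(H,n)$ maps onto the free group on $x_1,y$. Thus for $j\ge1$ the group $G_j$ maps onto $F_2$, and $K_j$ maps onto $B(2,N_j)$.

In particular, $K_j$ maps onto $\mathbb Z/N_j\mathbb Z$, so it has an element of order $N_j$. Since $K_j$ embeds in $G_\infty$ and $N_j\to\infty$, the orders of the elements of $G_\infty$ are unbounded.

**(d)** For $j\ge1$, the finitely generated group $K_j$ is infinite by (c) and the Novikov–Adian theorem. This completes the proof of the Theorem. $\square$

For the Corollary, take $G_0=F_2$. By (b) and (c), the group $G_\infty$ is weakly finitely presented and periodic, and has unbounded exponent. Its sets of generators and relators are strictly increasing unions of finite sets, so they are countably infinite. By (a) it contains $K_0=B(2,N)$, which is finitely generated and, by the Novikov–Adian theorem, infinite. $\square$

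**Remark (other exponents).** The group $B(2,n)$ is infinite whenever $n\ge2^{48}$ is odd or divisible by $2^9$ [2]. For any $N\ge2$, the number $N_j$ meets this condition when $j$ is large. By (a) and (c), the group $G_\infty$ is therefore not locally finite for any $N\ge2$. Taking $N=p$ gives a weakly finitely presented $p$-group that is not locally finite, for every prime $p$, including $p=2$. This remark is not used above.
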